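# Automorphism-invariant modules without type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the structure theorem of Guil Asensio, Keskin Tütüncü and Srivastava for modules invariant under the automorphisms of an envelope or a cover. The existing proof uses Kaplansky's type theory and the diagonalization of matrices over regular self-injective rings. We replace both by a Peirce decomposition and two applications of Zorn's lemma.

## 1. Introduction

Rings have an identity, and modules are right modules. For a ring $F$, write $J(F)$ for its Jacobson radical and $\overline F=F/J(F)$. *Regular* means von Neumann regular, and *abelian* means that all idempotents are central. The ring $F$ is *semiregular* if $\overline F$ is regular and idempotents lift modulo $J(F)$.

Let $\mathcal X$ be a class of modules closed under isomorphisms. A map $u:M\to X$ with $X\in\mathcal X$ is an *$\mathcal X$-envelope* if every map from $M$ to a member of $\mathcal X$ factors through $u$, and every $t\in\operatorname{End}X$ with $tu=u$ is an automorphism. An *$\mathcal X$-cover* $p:X\to M$ is defined dually.

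We say that $t\in\operatorname{End}X$ *induces* $f\in\operatorname{End}M$ if $tu=uf$ (for a cover, if $pt=fp$). The module $M$ is *$\mathcal X$-automorphism-invariant* if every automorphism of $X$ induces an endomorphism of $M$. It is *$\mathcal X$-endomorphism-invariant* if every endomorphism of $X$ does. For covers one says *coinvariant*.

The following is the main result of [GKS] (Theorems 3.8 and 3.12, and their duals 4.6 and 4.9).

**Theorem.** *Let $u:M\to X$ be a monomorphic $\mathcal X$-envelope, or let $p:X\to M$ be an epimorphic $\mathcal X$-cover. Suppose that every automorphism of $X$ induces an endomorphism of $M$. Suppose also that $T=\operatorname{End}X$ is semiregular and $\overline T$ is right self-injective. Put $E=\operatorname{End}M$.*

**(a)** *The ring $E$ is semiregular, and $J(E)$ consists of the endomorphisms induced by elements of $J(T)$.*

**(b)** *There is a decomposition $M=N\oplus L$ with the following properties.*

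1. *The ring $\overline{\operatorname{End}N}$ is abelian regular, and $N$ has no nonzero direct summand of the form $Y\oplus Y$.*
2. *The ring $\operatorname{End}L$ is semiregular and $\overline{\operatorname{End}L}$ is right self-injective. If $L$ has an $\mathcal X$-envelope (respectively, cover), then $L$ is $\mathcal X$-endomorphism-invariant (respectively, coinvariant).*
3. *Both $\operatorname{Hom}(N,L)$ and $\operatorname{Hom}(L,N)$ lie in $J(E)$, and $\overline E\cong\overline{\operatorname{End}N}\times\overline{\operatorname{End}L}$.*

In [GKS] the module $N$ is called "square-free", and the property proved there is the one about summands in (b1). The stronger property, with submodules in place of summands, holds for injective envelopes but is false in general. Section 5 proves both assertions.

### Previous work

For injective envelopes, (a) is in [GS1], and the decomposition is due to Er, Singh and Srivastava [ESS, Theorem 3]. These results transfer to pure-injective envelopes through functor categories [GS2].

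The general theorem rests on a statement about subrings of a regular right self-injective ring $S$, which is Proposition 2 below. Following Khurana and Srivastava [KS], the proof in [GKS] shows that, apart from an abelian factor, every element of $S$ is a sum of two units. That argument uses:

- the decomposition of $S$ into five types, and three further structure results which turn the nonabelian factors into matrix rings [G, 10.16, 10.22, 10.24, 10.28];
- the diagonalization of matrices over regular right self-injective rings [AGOP];
- Henriksen's expression of a diagonal matrix as a sum of two units [H].

Guil Asensio, Quynh and Srivastava [GQS] sharpened "abelian regular" to "Boolean", again through type theory. The passage from $T$ to $E$ was later recast in [CGKS]. I know of no earlier proof of the general theorem that avoids type theory.

### What is new

The contribution is the proof, which uses none of the three listed inputs. Sections 2 and 3 need only Zorn's lemma, injective hulls, and elementary facts about regular rings and the Jacobson radical.

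The idea is that sums of two units are unnecessary. A subring containing the units of $S$ automatically contains the ideal $SeS\cap S(1-e)S$ for every idempotent $e$. For one well-chosen $e$, this ideal contains everything but an abelian factor.

To find $e$, we apply the maximal-monomorphism construction of [ESS, Theorem 3] to the module $S_S$ instead of to $M$. Their auxiliary lemmas on relative injectivity are then not needed, and the nature of the envelope or cover plays no role. Lemma 1 is a folklore type of computation, familiar from work on rings generated by idempotents; for that subject in the self-injective setting, see Utumi [U]. The subring $T_0$ of Section 3 is also used in [CGKS].

Section 4 recovers the Boolean refinement and the remaining general results of [GKS]. We do not reprove the theorem on sums of two units.

## 2. Subrings containing all units

**Lemma 1.** *Let $S$ be any ring and $R$ a subring containing all units of $S$. If $e\in S$ is idempotent and $f=1-e$, then $SeS\cap SfS\subseteq R$.*

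*Proof.* If $x^2=0$, then $1+x$ is a unit, so $x\in R$. Hence $eSf$ and $fSe$ lie in $R$. For $x\in SeS\cap SfS$ we have $exe\in(eSf)(fSe)$ and $fxf\in(fSe)(eSf)$. Thus $x=exe+exf+fxe+fxf\in R$. ∎

**Proposition 2.** *Let $S$ be a regular right self-injective ring and $R$ a subring containing all units of $S$. Then $S=S_1\times S_2$, where $S_1$ is abelian and $S_2\subseteq R$. Moreover, $R=R_1\times S_2$ with $R_1$ abelian regular.*

*Proof.* Call two modules *orthogonal* if no nonzero module embeds in both. We use two observations about direct summands $P,Q$ of $S_S$.

**(O)** *If $P$ and $Q$ are orthogonal, then $\operatorname{Hom}(P,Q)=0$.*

Indeed, the image of a map $P\to Q$ is a principal right ideal. It is projective by regularity, so it also embeds in $P$.

**(Z)** *Call a monomorphism $\alpha:A\to Q$ with $A\subseteq P$ and $A\cap\alpha A=0$ a matching from $P$ to $Q$. There is a matching that is maximal under extension, and its domain is injective.*

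Zorn's lemma gives a maximal $\alpha$. As $P$ and $Q$ are injective, $\alpha$ extends to a map $\alpha':A'\to Q$ on an injective hull $A'\subseteq P$ of $A$. Since $A$ is essential in $A'$, the map $\alpha'$ is monic and $\alpha A$ is essential in $\alpha'A'$. Hence $A'\cap\alpha'A'=0$, and maximality gives $A=A'$.

*Step 1: two matchings.* Take a maximal matching $\alpha:A\to S$ from $S$ to $S$, and put $B=\alpha A$. By (Z) we can write
$$S=A\oplus B\oplus C.$$
Any two submodules of $C$ with zero intersection are orthogonal, because an isomorphism between nonzero submodules of them would enlarge $\alpha$.

Next take a maximal matching $\beta:D\to A$ from $C$ to $A$, and write
$$C=D\oplus S_1,\qquad S_2=A\oplus B\oplus D.$$

*Step 2: $S=S_1\times S_2$, and $S_1$ is abelian.* By Step 1, $S_1$ is orthogonal to $D$. It is also orthogonal to $A\cong B$. Indeed, the image of an embedding $Y\to A$ with $0\ne Y\subseteq S_1$ would meet $\beta D\cong D$ trivially, so the embedding would enlarge $\beta$.

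By (O), there are no nonzero maps between $S_1$ and $S_2$ in either direction. Both are therefore stable under left multiplication, so they are ideals and $S=S_1\times S_2$.

If $k,k'$ are complementary idempotents of the ring $S_1$, then $kS$ and $k'S$ are orthogonal by Step 1. So (O) gives $kSk'=k'Sk=0$, and $k$ is central.

*Step 3: $S_2\subseteq R$.* Choose the idempotent $e$ with $eS=A$ and $(1-e)S=B\oplus C$. Since $D$ is isomorphic to a summand of $A\cong B$, each of $A,B,D$ is a homomorphic image of both $eS$ and $(1-e)S$. A map $\varphi:eS\to S$ has image $\varphi(e)eS\subseteq SeS$, and likewise for $1-e$. By Lemma 1,
$$S_2\subseteq SeS\cap S(1-e)S\subseteq R.$$
Consequently $R=R_1\times S_2$, where $R_1=R\cap S_1$ is abelian.

*Step 4: $R_1$ is regular.* For $a\in S_1$, choose $b\in S_1$ with $aba=a$ and $bab=b$. The idempotents $ab$ and $ba$ are central, so
$$ab=a(ba)b=(ba)(ab)=b(ab)a=ba.$$
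Writing $k$ for this idempotent, we obtain:

$$\text{each } a\in S_1\text{ is a unit of the ring }kS\text{ for some central idempotent }k\in S_1.\tag{$*$}$$

The element $w=b+1-k$ is a unit of $S$, with inverse $a+1-k$. So $w\in R$, and $awa=a$. For $a\in R_1$, the $R_1$-component of $w$ shows that $a$ is regular in $R_1$. ∎

## 3. Proof of the Theorem

Put $J=J(T)$ and $S=T/J$. Let $T_0$ be the subring of elements of $T$ that induce an endomorphism of $M$. The induced endomorphism is unique, as $u$ is monic (or $p$ is epic). This defines a ring homomorphism
$$\rho:T_0\to E,$$
which is surjective by the factorization property of the envelope (or cover).

The kernel of $\rho$ is $\{t:tu=0\}$ (or $\{t:pt=0\}$), a one-sided ideal of $T$. For each $t$ in it, $1-t$ is a unit by the definition of envelope (or cover). Hence $\ker\rho\subseteq J$.

By hypothesis $T_0$ contains all units of $T$. It therefore contains $1+J$, and hence $J$. Units lift modulo $J$, so $R=T_0/J$ contains all units of $S$. Proposition 2 gives
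$$E/\rho(J)\cong R=R_1\times S_2.$$
Note that $T_0$ is the full preimage of $R$ in $T$.

**Part (a).** The ring $E/\rho(J)$ is regular, so $J(E)\subseteq\rho(J)$. Conversely, $1+J$ is a group of units of $T_0$, so $1+\rho(J)$ consists of units of $E$. Thus $J(E)=\rho(J)$, and we identify $\overline E$ with $R$.

An idempotent of $R$ lifts to an idempotent of $T$, which necessarily lies in $T_0$. Its image under $\rho$ is the required lift to $E$.

**Part (b).** Lift the identity of $S_2$ to an idempotent $e\in T_0$. Since $S_2\subseteq R$,
$$eT+Te\subseteq T_0.$$
Put $\varepsilon=\rho(e)$, $L=\varepsilon M$ and $N=(1-\varepsilon)M$.

As $\varepsilon$ is central modulo $J(E)$, both $\varepsilon E(1-\varepsilon)$ and $(1-\varepsilon)E\varepsilon$ lie in $J(E)$. The formula $J(\varepsilon E\varepsilon)=\varepsilon J(E)\varepsilon$, and the same formula for $1-\varepsilon$, give
$$\overline{\operatorname{End}N}\cong R_1,\qquad \overline{\operatorname{End}L}\cong S_2.$$
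This proves (b3).

Suppose that $N=Y_1\oplus Y_2\oplus Y_3$ with $Y_1\cong Y_2$. Let $k\in F=\operatorname{End}N$ be the projection onto $Y_1$. Then $k\in kF(1-k)Fk$, which lies in $J(F)$ because $\overline F$ is abelian. So $k=0$, proving (b1).

The ring $S_2$ is regular and right self-injective, being a direct factor of $S$. Given an idempotent of $S_2$, lift it to an idempotent $h\in E$. Then $w=1-h+\varepsilon h$ lies in $1+J(E)$, and $h'=whw^{-1}=\varepsilon hw^{-1}$ is an idempotent lift in $\varepsilon E$. Hence $h'\varepsilon$ is an idempotent lift in $\varepsilon E\varepsilon$. So $\operatorname{End}L$ is semiregular.

It remains to prove the invariance of $L$. Let $\iota:L\to M$ and $\pi:M\to L$ be the inclusion and the projection.

*Envelopes.* Let $v:L\to Y$ be an $\mathcal X$-envelope. Choose $\sigma:X\to Y$ and $\tau:Y\to X$ with $\sigma u=v\pi$ and $\tau v=u\iota$. Since $eu\iota=u\iota$, we may assume $\tau=e\tau$. Now $\sigma\tau v=v$, so $\sigma\tau$ is an automorphism. Replacing $\tau$ by $\tau(\sigma\tau)^{-1}$, we may also assume $\sigma\tau=1$. For any $g\in\operatorname{End}Y$, the map $t=\tau g\sigma$ lies in $eT\subseteq T_0$, and
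$$gv=\sigma t\tau v=\sigma tu\iota=v\,\pi\rho(t)\iota .$$

*Covers.* Let $q:Y\to L$ be an $\mathcal X$-cover. Dually, choose $\sigma:Y\to X$ and $\tau:X\to Y$ with $p\sigma=\iota q$, $q\tau=\pi p$, $\tau=\tau e$ and $\tau\sigma=1$. For any $g\in\operatorname{End}Y$, the map $t=\sigma g\tau$ lies in $Te\subseteq T_0$, and
$$qg=q\tau t\sigma=\pi pt\sigma=\pi\rho(t)\iota\,q .$$

In both cases $g$ induces the endomorphism $\pi\rho(t)\iota$ of $L$. This proves (b2) and the Theorem. ∎

## 4. Consequences

Keep the hypotheses and notation above. The first corollary recovers the Boolean refinement of [GQS], together with [GKS, Theorems 3.15 and 4.12]. It needs no further input.

**Corollary 3.** *The decomposition in (b) can be chosen with $\overline{\operatorname{End}N}$ Boolean. If $E$ has no factor ring $\mathbb F_2$, for example if it has odd characteristic, then $M$ is $\mathcal X$-endomorphism-invariant (respectively, coinvariant) and $\overline E\cong\overline T$.*

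*Proof.* Choose a monomorphism $\gamma:P\to S_1$, with $P$ a right ideal of $S_1$, that is maximal subject to having no nonzero fixed point. An extension of $\gamma$ to an injective hull of $P$ in $S_1$ is again monic without nonzero fixed points. So $P$ is injective. Hence $P=hS$ for a central idempotent $h$, and $S_1=P\times Q$ for an ideal $Q$.

The map $\gamma$ is left multiplication by $g=\gamma(h)\in P$. Both $g$ and $h-g$ act injectively on $P$, so by $(*)$ they are units of $P$. For $a\in P$, with $k$ as in $(*)$,
$$a=\bigl(ga+(1-k)\bigr)+\bigl((h-g)a-(1-k)\bigr)$$
is a sum of units of $S$. Thus $P\subseteq R$.

For $a\in Q$, the element $a-a^2$ is a unit of some $kS\subseteq Q$. Left multiplication by $a$ on $kS$ is then monic without nonzero fixed points. Maximality of $\gamma$ forces $k=0$. So $Q$ is Boolean, and we may use $(Q,\,P\times S_2)$ in place of $(S_1,S_2)$ in Section 3.

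With this choice $R_1$ is Boolean. If $R_1\ne0$, then it maps onto $\mathbb F_2$, and so does $E$. If $R_1=0$, then $1\in S_2$, so $R=S$ and $T_0=T$. ∎

As in [GKS], the conclusions on exchange and cleanness follow by combining the Theorem with general results. We use the following, and only for the next corollary.

- Semiregular rings are exchange rings [Nic]. A module has the finite exchange property if and only if its endomorphism ring is an exchange ring [W].
- The finite and full exchange properties pass to direct summands and finite direct sums [CJ].
- If $\operatorname{End}N$ is an exchange ring and $\overline{\operatorname{End}N}$ is abelian, then $N$ has the full exchange property. This is the ring-theoretic form of Nielsen's theorem [Nie], applied to $\operatorname{End}N$ with the finite topology.
- Right self-injective rings are *clean*, that is, each element is a unit plus an idempotent [CKLNZ].

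**Corollary 4.** *The module $M$ has the finite exchange property, and $E$ is clean. Suppose in addition that $L$ has an $\mathcal X$-envelope (respectively, cover), and that finite exchange implies full exchange for $\mathcal X$-endomorphism-invariant (respectively, coinvariant) modules. Then $M$ has the full exchange property.*

*Proof.* By (a), $M$ has finite exchange, and hence so do $N$ and $L$. By (b1) and Nielsen's theorem, $N$ has full exchange. Under the additional hypotheses so does $L$, by (b2), and hence so does $M$.

The ring $S$ is clean, and units and idempotents lift to $T$. So each $t\in T_0$ can be written $t=w+k$, with $w$ a unit and $k$ an idempotent of $T$. Then $w^{\pm1}\in T_0$, so $k\in T_0$. Applying $\rho$ shows that $E$ is clean. ∎

## 5. The meaning of "square-free"

A module is usually called square-free if it has no nonzero *submodule* of the form $Y\oplus Y$.

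For an injective envelope, $N$ has this stronger property. Indeed, $N$ embeds in the injective module $(1-e)X$, whose endomorphism ring modulo its radical is the abelian ring $S_1$. The injective hull of a nonzero submodule $Y\oplus Y$ would be a direct summand of $(1-e)X$ of the same form. The argument for (b1) excludes this.

In general, (b1) cannot be strengthened in this way. The following examples are quiver representations over $\mathbb F_2$. We write $P_i$ for the projective representation whose basis is the set of paths starting at $i$.

**A cover.** Take arrows $1\to3$ and $2\to3$, and two arrows $3\to4$. Both $P_1$ and $P_2$ have radical isomorphic to $P_3$. Let $M$ be the quotient of $X=P_1\oplus P_2$ by the diagonal copy of $P_3$. Then $X\to M$ is a projective cover, and $\operatorname{End}X=\mathbb F_2\times\mathbb F_2$. Only $0$ and $1$ preserve the diagonal, so only they induce endomorphisms of $M$, and $\operatorname{End}M=\mathbb F_2$.

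**An envelope.** Take one arrow $1\to2$ and two arrows $1\to3$. Let $M=P_1$, and let $M_2,M_3$ be its subrepresentations given by the spaces at the sinks $2,3$. Put $X=M/M_2\oplus M/M_3$, and let $\mathcal X$ consist of the modules isomorphic to $X$ or $0$. The natural map $u:M\to X$ is monic. We have $\operatorname{End}X=\mathbb F_2\times\mathbb F_2$, and $t\mapsto tu$ is a bijection $\operatorname{End}X\to\operatorname{Hom}(M,X)$. So $u$ is an $\mathcal X$-envelope. Since $\operatorname{End}M=\mathbb F_2$, again only $0$ and $1$ induce endomorphisms of $M$.

In both examples $\operatorname{Aut}X$ is trivial, the hypotheses of the Theorem hold, and every summand of $M$ has a cover (respectively, an envelope). The module $M$ is indecomposable and is not endomorphism-coinvariant (respectively, invariant), which forces $N=M$. But $M$ has dimension two at a sink, so it contains the direct sum of two copies of a simple module.
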